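# Why Gradient Climbs of Quantum Control Landscapes Are Nearly, but Not Exactly, Straight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control fields that drive a quantum transition are commonly found by following the gradient of the transition probability. The directness of such a climb is measured by the ratio $R\ge1$ of its path length to the distance between its end points. Simulations consistently return values of $R$ close to one, but it has remained unclear why this happens and whether $R=1$ can be reached. This paper treats both questions analytically. One number $D$, computed from the trial field, is shown to govern the entire climb. When $D$ is small, the gradient trajectory runs from yield 0 to yield 1 with $R-1=O(D^2)$, and a single step of explicit length along the initial gradient leaves an error $O(D^2)$. For every controllable $N$-level system and a broad class of trial fields made of $n$ independent random pulses, $D^2=O(1/n)$. This rate for $R$ is sharp: $n(R-1)$ converges in distribution to a positive random variable whose law depends on the system only through $N$ and two constants. Finally, $R=1$ is proved impossible for transitions between levels of different energy, for any analytic trial field that obeys the usual rank condition.

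## 1 Introduction

Shaped fields can steer quantum systems with high precision, and good fields are often found with little search effort. For a closed $N$-level system in the dipole approximation, with $\hbar=1$, the propagator obeys

$$
i\,\partial_tU(t)=\big(H_0-\mu E(t)\big)U(t),\qquad U(0)=1,\qquad 0\le t\le T. \tag{1}
$$

The yield $P=|\langle f|U(T)|i\rangle|^2$, regarded as a functional of $E\in L^2[0,T]$, forms a *quantum control landscape*.

The landscape has no suboptimal critical points when (i) the system is controllable, (ii) field variations produce every variation of $U(T)$ up to a phase, and (iii) the field is unconstrained [2]. These assumptions do not determine the shape of the route to the top. Nanduri, Donovan, Ho and Rabitz [1] probed that shape along gradient trajectories, $\partial_sE=\delta P/\delta E$, through the ratio

$$
R=\frac{\int_0^{s_{\max}}\|\partial_sE(s,\cdot)\|_2\,ds}{\|E(s_{\max},\cdot)-E(0,\cdot)\|_2}\ \ge 1. \tag{2}
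$$

Following experimental indications [3], they found a mean value $R=1.12$ for random trial fields in a five-level model, and reached $R-1\sim10^{-4}$ by a stochastic search. They left open whether $R=1$ is attainable. They also asked whether a *straight shot*, which keeps to the direction of the initial gradient, can be made into an algorithm.

Later studies found small $R$ for other objectives and showed that $R=1$ requires the gradient to be an eigenfunction of the Hessian [4]. The yield along straight segments was examined in [5], and $R$ was seen to fall with increasing $T$ in a two-level model [6]. Most recently, Chen, Herr and Rabitz [7] located more than $10^4$ monotonic straight shots by an iterative search over trial fields. In all of these works the evidence that straight paths are common is numerical.

The present analysis builds on three earlier ideas. A Gram matrix links the flow of the field to the flow of $U(T)$, and the latter is a Riemannian gradient flow when this matrix is isotropic [8, 9]. Random driving of a controllable system produces unitary designs at long times [10]. You, Chakrabarti and Wu [11] used concentration of a similar matrix to prove convergence for deep circuits containing Haar-random gates. Those results concern the final state or propagator. The shape of the path in control space depends on the propagator at all intermediate times, and this changes by an amount of order one during a climb. The new ingredient here is a time-resolved Gram matrix, whose isotropy is shown to survive that change.

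The argument proceeds as follows. Section 2 derives the equations of a climb. Section 3 bounds $R$ and the error of a straight shot in terms of the trial field alone. Section 4 applies these bounds to random fields and finds the limiting distribution of $R$. Section 5 rules out exactly straight climbs. Section 6 summarizes the results and their limits.

## 2 Following the gradient through control space

The traces of $H_0$ and $\mu\neq0$ affect only a global phase and are set to zero. Let $\mathfrak g$ be the real space of traceless Hermitian matrices. It has dimension $\nu=N^2-1$, inner product $\langle A,B\rangle=\operatorname{tr}AB$ and norm $|A|$. For $A\in\mathfrak g$, the map $\mathcal L_AB=-i[A,B]$ is antisymmetric on $\mathfrak g$ and has norm at most $2|A|$. Introduce

$$
x=\frac tT,\qquad \varepsilon(x)=\frac{T|\mu|}{\sqrt\nu}E(xT),\qquad m(x)=\frac{\sqrt\nu}{|\mu|}\,U^\dagger(xT)\,\mu\,U(xT).
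$$

This rescaling changes neither the gradient trajectories nor $R$. Variation of Eq. (1) gives

$$
\delta U(xT)=iU(xT)\int_0^x\delta\varepsilon(y)\,m(y)\,dy. \tag{3}
$$

Write $m\otimes m$ for the operator $A\mapsto\langle m,A\rangle m$ on $\mathfrak g$. Its trace is $\nu$, the same as that of the identity $I$. Define

$$
G(x)=\int_0^x m\otimes m\,dy,\qquad \Delta(x)=G(x)-xI,\qquad D=\sup_{x<y}\frac{\|\Delta(y)-\Delta(x)\|}{(y-x)^{1/3}}. \tag{4}
$$

We call $D$ the *anisotropy* of the field. Since $\|\Delta'\|\le\nu$, we have $D\le\nu$. Assumption (ii) is the statement that $G(1)$ is nonsingular, and it follows from $D<1$.

Let $\rho=|i\rangle\langle i|$ and $\Lambda=U^\dagger(T)|f\rangle\langle f|U(T)$. When $0<P<1$, write $P=\cos^2\theta$ with $0<\theta<\pi/2$. Then $\Lambda$ projects onto

$$
\cos\theta|i\rangle+\sin\theta|w\rangle=e^{i\theta X}|i\rangle,\qquad X=i\big(|i\rangle\langle w|-|w\rangle\langle i|\big),
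$$

for a unit vector $|w\rangle\perp|i\rangle$. The nonzero eigenvalues of $X$ are $\pm1$, so $|X|^2=2$ and $\|\mathcal L_X\|=2$. Equation (3) gives

$$
\frac{\delta P}{\delta\varepsilon(x)}=\langle m(x),M\rangle,\qquad M=i[\rho,\Lambda]=\tfrac12\sin2\theta\,X. \tag{5}
$$

The gradient trajectory can therefore be parametrized by

$$
\partial_r\varepsilon=h,\qquad h(x)=\langle m(x),X\rangle .
$$

This vector field is bounded and locally Lipschitz on the set $0<P<1$. The solution thus continues in both directions until $\theta$ approaches $0$ or $\pi/2$.

Below, $\Delta X$ denotes the operator $\Delta$ applied to $X$. By Eq. (3), $\partial_rU(xT)=iU(xT)Z(x)$ with $Z(x)=xX+\Delta(x)X$. Hence $\partial_rm=\mathcal L_Zm$ and $\partial_r(m\otimes m)=[\mathcal L_Z,m\otimes m]$. The identity drops out of this commutator, which leaves

$$
\partial_r\Delta(x)=\int_0^x y\,[\mathcal L_X,d\Delta(y)]+\int_0^x[\mathcal L_{\Delta(y)X},d\Delta(y)]. \tag{6}
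$$

Equation (5) gives

$$
\partial_r\theta=-\tfrac12\|h\|_2^2=-1-\tfrac12\langle X,\Delta(1)X\rangle. \tag{7}
$$

Next, $\partial_rM=[\rho,[X+\Delta(1)X,\Lambda]]$. The term containing $X$ alone changes only $\theta$, and so is parallel to $X$. With $\Pi_X$ the projection of $\mathfrak g$ orthogonal to $X$, it follows that

$$
\partial_rX=\mathcal K\,\Delta(1)X,\qquad \mathcal KA=\frac{2}{\sin2\theta}\,\Pi_X[\rho,[A,\Lambda]]. \tag{8}
$$

Commutation with a projector does not increase the Hilbert–Schmidt norm, so $\|\mathcal K\|\le2/\sin2\theta$.

Finally, $\langle\mathcal L_Zm,X\rangle=\langle m,\mathcal L_XZ\rangle$ and $\mathcal L_XX=0$. The acceleration of the trajectory is therefore

$$
\partial_rh=\langle m,\Omega\rangle,\qquad \Omega(x)=\mathcal L_X\Delta(x)X+\mathcal K\,\Delta(1)X. \tag{9}
$$

Equations (6) and (9) contain the mechanism. The large part $xX$ of $Z$ neither creates anisotropy nor bends the path.

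## 3 Quantitative bounds on $R$

Throughout this section $c$, $C$ and the constants in $O(\cdot)$ are absolute. In particular they do not depend on $N$, $T$, $H_0$ or $\mu$.

**Theorem 1.** *Let a trial field have $0<P<1$ and anisotropy $D\le c/\nu^2$.*

*(a) The gradient trajectory through it has finite length and joins a field with $P=0$ to a field with $P=1$. Every field on it has anisotropy at most $CD$.*

*(b) Every arc of the trajectory, including the complete climb, satisfies $R-1\le CD^2$.*

*(c) Let $E$ be any field on the trajectory with yield $\cos^2\theta\in(0,1)$. The field*

$$
E^{\rm shot}(t)=E(t)+\frac{2\theta\,(N^2-1)}{T\sin2\theta\,\operatorname{tr}\mu^2}\,\frac{\delta P}{\delta E(t)} \tag{10}
$$

*has yield at least $1-CD^2$. If $\cos^2\theta\ge CD^2$, the yield rises monotonically along the segment from $E$ to $E^{\rm shot}$ until it is at least $1-CD^2$.*

### 3.1 An averaging estimate

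For a function $F$ on $[0,1]$, put

$$
[F]=\sup_{x<y}\frac{\|F(y)-F(x)\|}{(y-x)^{1/3}},\qquad \|F\|_*=\sup\|F\|+[F].
$$

Elements of $\mathfrak g$ are measured by $|\cdot|$, and other matrices and linear maps by the operator norm. The norm $\|\cdot\|_*$ is submultiplicative, and $\|F\|_*\le2[F]$ when $F(0)=0$.

Let $F(y)$ be a linear map acting on operators on $\mathfrak g$, and let $J(x)=\int_0^xF(y)\,d\Delta(y)$. We need two bounds, the second being an elementary estimate of Young's type [12]:

$$
[J]\le D\,\big(\sup\|F\|+\operatorname{Lip}F\big), \tag{11}
$$

$$
[J]\le2\eta\,\|F\|_*,\qquad \eta=(\nu^2D)^{1/3}\ge D. \tag{12}
$$

Equation (11) follows on integrating by parts over $[x,y]$ against $\Delta-\Delta(x)$.

For Eq. (12), set $\ell=D/\nu$. On an interval of length $l\le\ell$, replace $F$ by its value at the left end. The integral is then at most

$$
\sup\|F\|\,Dl^{1/3}+[F]\,l^{1/3}\nu l\le Dl^{1/3}\|F\|_* .
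$$

An interval of length $l>\ell$ splits into at most $2l/\ell$ such pieces. Together they contribute at most $2lD\ell^{-2/3}\|F\|_*=2l\eta\|F\|_*$. This proves Eq. (12).

As a special case, $\mathfrak g$-valued functions $F_1,F_2$ satisfy

$$
\Big|\int_0^1\langle m,F_1\rangle\langle m,F_2\rangle\,dx-\int_0^1\langle F_1,F_2\rangle\,dx\Big|\le2\eta\,\|F_1\|_*\|F_2\|_*. \tag{13}
$$

### 3.2 The complete climb

Place the trial field at $r=0$. Let $D_r$ and $\eta_r$ denote the values along the trajectory, which are continuous in $r$. Apply Eq. (11) to the first term of Eq. (6) and Eq. (12) to the second. Since $\|\Delta X\|_*\le2\sqrt2D_r$, this gives

$$
[\partial_r\Delta]\le(8+16\sqrt2\,\eta_r)\,D_r .
$$

Gronwall's inequality yields $D_r\le e^{9|r|}D$ as long as $\eta_r\le1/23$. For sufficiently small $c$, that condition persists for $|r|\le2$.

By Eq. (7), $|\partial_r\theta+1|\le D_r\le1/23$. Thus $\theta$ reaches both $0$ and $\pi/2$ within $|r|<2$. The speed $\|h\|_2$ is bounded, so the field has a limit at each end. This proves (a).

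For (b), let $\hat h=h/\|h\|_2$ be the unit tangent. Its mean over an arc, with respect to arc length, has norm $1/R$. Therefore

$$
1-R^{-2}=\operatorname{Var}\hat h, \tag{14}
$$

where $\operatorname{Var}$ is the mean squared $L^2$ distance from the mean. Equations (9) and (13) give $\|\partial_\theta\hat h\|_2\le CD/\sin2\theta$.

Let the arc be $|\theta-\theta_*|\le a$. On it, $\sin2\theta\ge a-|\theta-\theta_*|$, and so

$$
\|\hat h(\theta)-\hat h(\theta_*)\|_2\le CD\,\log\frac{a}{a-|\theta-\theta_*|}.
$$

The mean square of this logarithm over $\theta$ is 2 for every $a$. Arc length is comparable to $d\theta$. Hence $\operatorname{Var}\hat h\le CD^2$, which proves (b).

### 3.3 The straight shot

Now let $m,h,X,\theta,\Delta$ refer to the field $E$ in (c), whose anisotropy is $O(D)$ by (a). Consider the fields $\varepsilon+uh$ with $0\le u\le\theta$. By Eq. (5), the end point $u=\theta$ is the field in Eq. (10).

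Their propagators have the form $U(xT)V(x)$, where

$$
V'=iu\,h\,m\,V=iu\,(X+\Delta'X)\,V .
$$

Writing $V=e^{iuxX}(1+W)$ gives

$$
W(x)=iu\int_0^xe^{-iuyX}\,\big(d\Delta(y)X\big)\,e^{iuyX}\,\big(1+W(y)\big).
$$

Use Eq. (11) on the term with $1$ and Eq. (12) on the term with $W$. The result is $\|W\|_*\le CD+C\eta\|W\|_*$. Since $W$ is Lipschitz, its norm is finite, and for small $c$ we conclude that $\|W\|_*\le CD$.

It follows that $\Lambda_u=V(1)^\dagger\Lambda V(1)$ projects onto a vector within $CD$ of $e^{i(\theta-u)X}|i\rangle$. Consequently

$$
\sqrt{1-P_u}\le\sin(\theta-u)+CD,\qquad M_u=\tfrac12\sin2(\theta-u)\,X+O(D).
$$

Setting $u=\theta$ gives the stated yield. Equations (5) and (13) also give

$$
\frac{dP_u}{du}=\int_0^1\langle m,X\rangle\langle m,VM_uV^\dagger\rangle\,dx=\sin2(\theta-u)+O(D).
$$

This is positive whenever $\theta-u$ lies farther than a fixed multiple of $D$ from both $0$ and $\pi/2$. The monotonicity statement follows. ∎

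## 4 Statistics of $R$ for random trial fields

Let $T=n\tau$, and let the trial field consist of $n$ consecutive pulses drawn independently from one distribution on $L^2[0,\tau]$. Denote their propagators by $g_1,\dots,g_n$, and put $U_k=g_k\cdots g_1$. We assume the following mixing condition.

**(M)** No proper closed subgroup of $PU(N)$ contains $g_1$ with probability one.

The Appendix shows that (M) holds for *every* controllable system and *every* $\tau>0$, provided that the support of the pulse distribution contains infinitely many constant fields from a bounded range. Independent amplitudes drawn uniformly from any interval, however weak, are an example.

The Kawada–Itô theorem [13] states that a random walk on a compact group converges to Haar measure unless its steps are confined to a proper closed subgroup or to a coset of a proper closed normal subgroup. Since $PU(N)$ is simple and nonabelian, (M) excludes both cases. Thus $U_n$ becomes Haar distributed, and $\Pr(0<P<1)\to1$.

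### 4.1 The typical size of $R-1$

Let $\mathcal S$ be the space of traceless symmetric operators on $\mathfrak g$, with the Frobenius norm. Let $\mathcal R(g)$ act on $\mathcal S$ by conjugation with the rotation $A\mapsto g^\dagger Ag$.

The operator $1-\mathbb E\,\mathcal R(g_1)$ is invertible on $\mathcal S$. Indeed, by strict convexity of the norm, a vector fixed by $\mathbb E\,\mathcal R(g_1)$ is fixed by $\mathcal R(g_1)$ almost surely. By (M) it is then fixed by the whole group. As $\mathfrak g$ is irreducible, it is a multiple of $I$, and hence zero. Define

$$
\kappa=\big\|(1-\mathbb E\,\mathcal R(g_1))^{-1}\big\|\ \ge\tfrac12 .
$$

This number measures the mixing time in pulses and does not depend on $n$.

**Theorem 2.** *Under (M), there is an absolute constant $C$ such that for all $n$ and all $z\ge1$,*

$$
\Pr\big(D>C\kappa\nu z/\sqrt n\big)\le2e^{-z^2}. \tag{15}
$$

*Hence, for $n\ge C'\kappa^2\nu^6z^2$ with $C'$ absolute, Theorem 1 applies with probability at least $\Pr(0<P<1)-2e^{-z^2}$. Both $R-1$ and the error of the straight shot are then $O(\kappa^2\nu^2z^2/n)$.*

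*Proof.* We use the standard martingale decomposition for a Markov chain [14]. Let $\Phi_j\in\mathcal S$ be the value of $\Delta(1)$ for the $j$th pulse on its own. Its norm is at most $\nu$, and

$$
n\Delta(k/n)=\sum_{j\le k}\mathcal R(U_{j-1})\Phi_j .
$$

Set

$$
\Psi=(1-\mathbb E\,\mathcal R(g_1))^{-1}\,\mathbb E\Phi_1,\qquad \zeta_j=\Phi_j+\mathcal R(g_j)\Psi-\Psi. \tag{16}
$$

The $\zeta_j$ are independent, have mean zero, and have norm at most $4\kappa\nu$. Because $\mathcal R(U_j)=\mathcal R(U_{j-1})\mathcal R(g_j)$,

$$
n\Delta(k/n)=\sum_{j\le k}\mathcal R(U_{j-1})\zeta_j+\Psi-\mathcal R(U_k)\Psi. \tag{17}
$$

The sum is a martingale, and the remaining terms have norm at most $2\kappa\nu$.

A Hilbert-space martingale with $l$ increments, each bounded by $a$, exceeds $v$ in norm with probability at most $2e^{-v^2/(2la^2)}$ [15]. We apply this when $y-x>1/n$, and use $\|\Delta'\|\le\nu$ otherwise. For all $x<y$ and $z\ge1$ the result is

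$$
\Pr\Big(\|\Delta(y)-\Delta(x)\|>C\kappa\nu z\sqrt{(y-x)/n}\Big)\le2e^{-2z^2}.
$$

Use this bound, with $z\sqrt{k+1}$ in place of $z$, on each dyadic interval of length $2^{-k}$. The total failure probability is at most

$$
\sum_{k\ge0}2^{k+1}e^{-2(k+1)z^2}\le2e^{-z^2}.
$$

Any interval of length $l$ is, up to end points, a union of dyadic intervals with at most two of each length. Since $\sum_{2^{-k}\le l}\sqrt{k+1}\,2^{-k/2}\le Cl^{1/3}$, Eq. (15) follows. ∎

Theorem 1(c) applies at every level of the trajectory. One may therefore first move the trial field along the gradient to a prescribed low yield, as is done in [1, 7]. For fixed lower and upper levels, the resulting field starts a monotonic straight shot between them with probability tending to one. No search over trial fields is required.

### 4.2 The limiting distribution

Fix yields $0<P^I<P^F<1$, with corresponding angles $\theta^I>\theta^F$. Let $R_n$ be the ratio for the arc between them on the trajectory through the random trial field. By Theorem 2, this arc exists with probability tending to one.

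**Theorem 3.** *Under (M), as $n\to\infty$,*

$$
n(R_n-1)\ \Longrightarrow\ \sigma_2^2\,Q_2+\sigma_1^2\sum_{k=1}^{N-2}Q_{1,k}. \tag{18}
$$

*The $Q$'s are the quadratic functionals of Brownian motion defined by Eq. (21). They are independent and almost surely positive, the $Q_{1,k}$ are identically distributed, and their laws depend only on $P^I$ and $P^F$. The constants $\sigma_1,\sigma_2$ depend on the system and the pulse distribution.*

*The limit is almost surely positive unless $\zeta_1=0$ almost surely. That exception does not occur for the pulse distributions of the Appendix.*

*Proof.* There are four steps.

*Linearization.* Let $\theta_0$ and $X$ belong to the trial field, and put $\mathcal L=\mathcal L_X$. Let $\mathcal K_\theta$ be the operator in Eq. (8) built from this $X$ and the angle $\theta$. With probability as close to one as desired, $\theta_0$ lies in a fixed compact subset of $(0,\pi/2)$. Constants may now depend on that set, on $N$, and on $P^I,P^F$. Errors in functions of $x$ are measured in $\|\cdot\|_*$, except those in $h$, which are measured in $L^2$.

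Equations (7) and (8) give $\theta_r=\theta_0-r+O(D)$ and $X_r=X+O(D)$. By Eqs. (11) and (12), Eq. (6) becomes

$$
\partial_r\Delta_r(x)=\int_0^xy\,[\mathcal L,d\Delta_r(y)]+O(D^{4/3}).
$$

Integration by parts shows that the linear operator on the right is bounded in $\|\cdot\|_*$. Duhamel's formula then gives

$$
\Delta_r(x)=\int_0^xe^{ry\mathcal L}\,d\Delta_0(y)\,e^{-ry\mathcal L}+O(D^{4/3}).
$$

Since $\mathcal LX=0$, it follows that $\Delta_rX_r=b_r+O(D^{4/3})$, where

$$
b_r(x)=\int_0^xe^{ry\mathcal L}\,db(y),\qquad b=\Delta_0X .
$$

Moreover $Z=xX+O(D)$, so the propagator at $r$ is the initial one multiplied on the right by $e^{irxX}+O(D)$. Equation (9) now yields $h_r=h_0+\langle m_0,Y_r\rangle+O(D^{4/3})$, with $Y_0=0$ and

$$
\partial_rY_r(x)=e^{-rx\mathcal L}\big(\mathcal Lb_r(x)+\mathcal K_{\theta_0-r}\,b_r(1)\big). \tag{19}
$$

Here $Y_r=O(D)$, and $Y_r(x)$ is orthogonal to $X$ for every $x$. By Eq. (13), the component of $\langle m_0,Y_r\rangle$ along $h_0$ is therefore $O(D^{4/3})$. Hence

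$$
\hat h_r=\hat h_0+\langle m_0,Y_r\rangle/\sqrt2+O(D^{4/3}).
$$

Equations (13) and (14) give

$$
R-1=\tfrac14\operatorname{Var}Y_r+O(D^{7/3}). \tag{20}
$$

The variance is taken in $L^2([0,1],\mathfrak g)$, with $r$ uniform on $[\theta_0-\theta^I,\theta_0-\theta^F]$. By Eq. (15), $nD^{7/3}\to0$ in probability.

*Central limit.* The increments of the martingale in Eq. (17) have conditional covariances $\mathcal R(U_{j-1})\Sigma_0\mathcal R(U_{j-1})^{\mathsf T}$, where $\Sigma_0$ is the covariance of $\zeta_1$. Let $\Sigma$ be the Haar average of this expression.

Repeat Eqs. (16) and (17) for $\mathcal R\otimes\mathcal R$, on the orthogonal complement of its invariant vectors, with $\Sigma_0-\Sigma$ in place of $\Phi_j$. This shows that the sum of the first $k$ covariances is $k\Sigma+O(\sqrt k)$ in mean square. A martingale with bounded increments and this property converges, after diffusive scaling, to Brownian motion [16]. Thus $\sqrt n\,\Delta_0$ converges in distribution, in the uniform norm, to a Brownian motion $B$ in $\mathcal S$ with covariance $\Sigma$.

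The last $l$ pulses affect $\sqrt n\,\Delta_0$ only by $O(l/\sqrt n)$. For large $l$ they make $U_n$ nearly Haar distributed, whatever the earlier pulses were. Hence $B$ is independent of the limit of $(\theta_0,X)$.

After integration by parts, $\operatorname{Var}Y_r$ is continuous in $(\theta_0,X,b)$, with the uniform norm on $b$. It is also quadratic in $b$. Therefore $n(R_n-1)$ converges to $\frac14\operatorname{Var}Y_r$ evaluated at $b=BX$.

*Symmetry.* Let $|\pm\rangle$ be the eigenvectors of $X$ with eigenvalues $\pm1$, and let $S$ be their span. Decompose

$$
\mathfrak g=\ker\mathcal L\oplus\mathfrak g_2\oplus\mathfrak g_+\oplus\mathfrak g_- ,
$$

where $\mathfrak g_2$ couples $|+\rangle$ to $|-\rangle$, and $\mathfrak g_\pm$ couples $|\pm\rangle$ to $S^\perp$.

The covariance of $b$ is invariant under the group $U(1)\times U(1)\times U(N-2)$ that fixes $X$. Under this group the last three summands are irreducible. They are inequivalent to one another and to every part of $\ker\mathcal L$. So $b$ has independent components in the four summands, and its covariance is scalar on each of the last three. Call it $\sigma_2^2$ on $\mathfrak g_2$ and $\sigma_1^2$ on $\mathfrak g_\pm$. The values on $\mathfrak g_+$ and $\mathfrak g_-$ agree because exchanging $|\pm\rangle$ only reverses the sign of $X$. Invariance of $\Sigma$ makes both constants independent of $X$.

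Both $\mathcal L$ and $\mathcal K_\theta$ annihilate $\ker\mathcal L$. They preserve $\mathfrak g_2$. They also preserve each of the $N-2$ four-dimensional spaces that couple $S$ to one vector of an orthonormal basis of $S^\perp$. The variance thus splits into independent terms, one for each of these spaces.

The angle $\theta_0$ can be eliminated. The process $\int_0^xe^{\theta_0y\mathcal L}db(y)$ has the same law as $b$, and multiplication by $e^{-\theta_0x\mathcal L}$ preserves the $L^2$ norm. Substituting $r=\theta_0-\theta$ in Eq. (19), each term becomes $\sigma_2^2$ or $\sigma_1^2$ times

$$
\begin{gathered}
Q=\tfrac14\operatorname{Var}Y_\theta,\qquad \partial_\theta Y_\theta(x)=e^{\theta x\mathcal L}\big(\mathcal L\xi_\theta(x)+\mathcal K_\theta\,\xi_\theta(1)\big),\\
\xi_\theta(x)=\int_0^xe^{-\theta y\mathcal L}\,d\xi(y).
\end{gathered} \tag{21}
$$

Here $\theta$ is uniform on $[\theta^F,\theta^I]$, and $\xi$ is a standard Brownian motion in the space concerned. This proves Eq. (18).

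*Positivity.* If $Q=0$, then $\mathcal L\xi_\theta(x)$ does not depend on $x$. Since $\mathcal L$ is invertible on the space concerned, this forces $\xi\equiv0$, an event of probability zero.

The weights satisfy

$$
8\sigma_2^2+4(N-2)\sigma_1^2=\mathbb E\,|\mathcal LB(1)X|^2=\mathbb E\,\big|[X',\zeta_1X']\big|^2,
$$

where $X'$ is an independent Haar-random conjugate of $X$. Suppose this vanishes. Then, almost surely, $[X',\zeta_1X']=0$ for all conjugates $X'$. The function $\langle X',\zeta_1X'\rangle$ has zero derivative on the conjugacy class, so it equals a constant $2a$.

The quadratic form of $\zeta_1-aI$ then vanishes on every difference of two orthogonal rank-one projectors. By polarization it vanishes on all traceless matrices diagonal in any given basis, and hence on $\mathfrak g$. So $\zeta_1=aI$, and $\zeta_1=0$ because it is traceless. The Appendix excludes this case for the distributions considered there. ∎

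## 5 Searching for fields with $R=1$

The preceding results bring $R$ arbitrarily close to one. We now show that the value one is not reached. The method is to regard the position along a straight path as the spectral parameter of a Lax equation. Solutions polynomial in such a parameter are familiar from the theory of integrable systems [17].

**Theorem 4.** *Let $|i\rangle$ and $|f\rangle$ be eigenstates of $H_0$ with energies $\lambda_i\ne\lambda_f$. Let $E$ be a trial field with $0<P<1$ that is real-analytic on $(0,T)$ and satisfies assumption (ii). Then every arc of the gradient trajectory through $E$ has $R>1$.*

The trial fields of [1], which are sums of sinusoids under a Gaussian envelope, are analytic.

*Proof.* Suppose that some arc has $R=1$, so that it is a line segment. The component of the gradient perpendicular to that line is analytic along the line and vanishes on the segment. It therefore vanishes on the whole line. The line is thus invariant under the flow, and so it contains $E$.

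Let $\beta(t)$ be the gradient at $E$. It is analytic on $(0,T)$, continuous on $[0,T]$, and nonzero by (ii). Put $H_u=H_0-(E+u\beta)\mu$, with propagator $U_u$. Let $M_u$ be the matrix of Eq. (5) for this field, and set $M_u(t)=U_u(t)M_uU_u(t)^{-1}$. Straightness means that

$$
\partial_tM_u(t)=-i[H_u,M_u(t)],\qquad \langle\mu,M_u(t)\rangle=\alpha(u)\beta(t),\qquad\alpha(0)=1. \tag{22}
$$

With inverses written in place of adjoints, $M_u(t)$ and $\alpha(u)$ extend to entire functions of $u$.

*A polynomial solution.* Define $\mu_0=\mu$ and $\mu_{k+1}=\partial_t\mu_k+i[H_u,\mu_k]$. These matrices are polynomials in $u$. Differentiating Eq. (22) in $t$ gives

$$
\langle\mu_k,M_u(t)\rangle=\alpha(u)\,\beta^{(k)}(t).
$$

At $u=0$, we have $U^\dagger\mu_kU=\partial_t^k(U^\dagger\mu U)$. By analyticity and (ii), the $\mu_k$ therefore span $\mathfrak g$ at every $t\in(0,T)$. Cramer's rule shows that $M_u(t)/\alpha(u)$ is rational in $u$ for each such $t$.

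Choose a real polynomial $q\neq0$ that clears the denominators at one time $t_0$, and put

$$
L_u(t)=q(u)M_u(t)/\alpha(u).
$$

This matrix is conjugate to $L_u(t_0)$ by an entire, invertible matrix function of $u$. It is thus both entire and rational, and hence a polynomial. For real $u$ its norm does not depend on $t$, so neither does its degree $p$. By continuity, for all $t\in[0,T]$,

$$
L_u(t)=u^pA(t)+u^{p-1}A_1(t)+\cdots,\qquad A(t)\ne0,
$$

with $A_1=0$ if $p=0$. The two highest powers of $u$ in $\partial_tL_u=-i[H_u,L_u]$ give

$$
[\mu,A]=0,\qquad \partial_tA=-i[H_0,A]+i\beta[\mu,A_1]. \tag{23}
$$

For the first relation we used that the zeros of $\beta$ in $(0,T)$ are isolated. Both relations extend to the end points by continuity.

*A conserved energy.* Let $\bar H$ be the block-diagonal part of $H_0$ with respect to the eigenspaces of $\mu$. The matrix $A$ is block diagonal, so the block-diagonal part of Eq. (23) reads $\partial_tA=-i[\bar H,A]$. Hence

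$$
\mathcal E=\frac{\operatorname{tr}(H_0A^2)}{\operatorname{tr}A^2}=\frac{\operatorname{tr}(\bar HA^2)}{\operatorname{tr}A^2} \tag{24}
$$

does not depend on $t$.

*The end points.* At $t=0$, the matrix $M_u=i[\rho,\Lambda_u]$ has the form $|i\rangle\langle v|+|v\rangle\langle i|$ with $|v\rangle\perp|i\rangle$. The same is then true of $A$ and of $A_1$, each with its own vector.

Let $|\hat v\rangle$ be the normalized vector belonging to $A$, and let $\Pi$ project onto the span of $|i\rangle$ and $|\hat v\rangle$. In this basis $A$ is a nonzero multiple of $\sigma_x$. Because $\mu$ commutes with $A$, it preserves this plane and equals $c_0+c_1A$ there. Moreover $c_1\ne0$. Otherwise $|i\rangle$ would be a common eigenvector of $H_0$ and $\mu$, and $P$ would vanish identically.

Compressing Eq. (23) to the plane gives

$$
\Pi(\partial_tA)\Pi=-i[K,A],\qquad K=\Pi\,\big(H_0+c_1\beta(0)A_1\big)\,\Pi .
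$$

The left side commutes with $\mu$, and therefore with $A$. A commutator $[K,A]$ that commutes with the Hermitian matrix $A$ must vanish. So $K$ commutes with $\sigma_x$ and has equal diagonal entries.

The diagonal entries of $A_1$ in this basis are zero. It follows that $\langle\hat v|H_0|\hat v\rangle=\langle i|H_0|i\rangle=\lambda_i$. Since $A^2$ is proportional to $\Pi$, we obtain $\mathcal E=\lambda_i$.

At $t=T$, we have $M_u(T)=i\big[U_u(T)\rho\,U_u^\dagger(T),|f\rangle\langle f|\big]$. The same reasoning with $|f\rangle$ in place of $|i\rangle$ gives $\mathcal E=\lambda_f$. This contradicts $\lambda_i\ne\lambda_f$. ∎

Theorems 1, 2 and 4 combine as follows. Take any controllable system with $\lambda_i\neq\lambda_f$. By Theorem 2 and the Appendix, there are fields with $0<P<1$ and arbitrarily small $D$. Both $P$ and $D$ are continuous on $L^2$, so these fields may be taken analytic, and they satisfy (ii) because $D<1$. Hence, over all durations and all analytic trial fields satisfying (ii), the infimum of $R$ for a complete climb equals one and is not attained.

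## 6 Conclusions

The small values of $R$ reported in [1] have a rigorous counterpart for every controllable system. A long random field points the dipole equally in all directions of $\mathfrak g$, and the gradient flow preserves this property. The optimized field then differs from the trial field by little more than a multiple of the initial gradient.

The bound on $R$ holds uniformly out to yields 0 and 1, in keeping with the weak dependence on the end yields observed in [1]. For the random pulses of the Appendix, $R-1$ has exact order $1/T$. In the same regime, Eq. (10) turns the straight shot into an algorithm with one gradient evaluation and error $O(1/T)$. Exact straightness is obstructed by the conserved quantity in Eq. (24).

These results have limits. The constants in Theorem 1 are large and have not been optimized, and $\kappa$ may grow rapidly with system size. The theorems therefore do not predict the particular values found in [1] for a single pulse with $T=10$. Theorem 4 leaves open degenerate transitions, as well as fields that are nonanalytic or violate (ii). General observables and gates, whose landscapes contain saddles [4], are not treated.

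## Appendix: Random pulses that mix every controllable system

Assume that $iH_0$ and $i\mu$ generate $\mathfrak{su}(N)$. Assume also that the support of the pulse distribution contains the constant fields $E$ from some infinite bounded set. We show that (M) holds and that $\zeta_1$ is not almost surely zero.

Suppose that (M) fails. By continuity, the propagators of these constant pulses lie in a proper closed subgroup of $PU(N)$. By the Peter–Weyl theorem, that subgroup fixes a vector $v\ne0$ in some nontrivial irreducible unitary representation.

Let $\hat H_E=\hat H_0-E\hat\mu$ be the Hermitian generator in this representation. Then $e^{-i\tau\hat H_E}v=v$ for each $E$ in the bounded set. So there is a finite set $\Gamma\subset(2\pi/\tau)\mathbb Z$ such that

$$
\prod_{\gamma\in\Gamma}(\hat H_E-\gamma)\,v=0
$$

for infinitely many $E$. This is a polynomial identity, and it therefore holds for all $E$.

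Let $p_\gamma$ be the Lagrange interpolation polynomials on $\Gamma$. For real $E$, the vector $v_\gamma=p_\gamma(\hat H_E)v$ is the orthogonal projection of $v$ onto an eigenspace of $\hat H_E$. It is bounded and polynomial in $E$, and hence constant. Some $v_\gamma$ is nonzero, and it is a common eigenvector of $\hat H_0$ and $\hat\mu$. By controllability it spans an invariant line. This is impossible in a nontrivial irreducible representation of $PU(N)$, so (M) holds.

Finally, $\zeta_1$ is a continuous function of the pulse. If it vanished almost surely, it would vanish on each of the constant pulses. Such a pulse conserves $H_E=H_0-E\mu$, so the terms containing $\Psi$ in Eq. (16) cancel in

$$
\langle H_E,\zeta_1H_E\rangle=\nu\,\frac{\langle\mu,H_E\rangle^2}{|\mu|^2}-|H_E|^2 .
$$

The right side is quadratic in $E$ with leading coefficient $(\nu-1)|\mu|^2\neq0$. It has at most two zeros, which is a contradiction. ∎
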